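\documentclass{scrartcl}
\usepackage[margin=2cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}

\begin{document}
\title{Lévy Processes Conditioned to Spend Limited Time Below a Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a Lévy process on spending at most $s$ time units below $0$ up to time $T$ and let $T\to\infty$. Leaving aside monotone processes and one lattice case, we show that the conditional laws converge if and only if the process does not drift to $-\infty$ or can be centered by an exponential change of measure. The convergence then holds in total variation on bounded time intervals. We describe the limit, including the distributions of its last passage time and of its occupation time below $0$. This extends Theorems~1 and~2 of \cite{AS22}, which treat Brownian motion without drift. The main tool is a ratio limit theorem for survival probabilities that requires no moment or tail assumptions.
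\end{abstract}

\section{Introduction}

A Brownian motion that is forbidden to enter the negative half-line becomes a three-dimensional Bessel process, as Doob showed in \cite{Doo57}. Benjamini and Berestycki softened the constraint in Theorem~4 of \cite{BB11} by allowing the process, started in $0$, one time unit below $0$. Aurzada and Schickentanz \cite{AS22} treated all starting points. They proved that the conditional laws converge weakly to a conditioned Brownian bridge followed by a Bessel process, and they computed the distributions of the last zero and of the occupation time of this limit.

Here we replace Brownian motion by a real Lévy process $X$. Let
$$\Gamma_T:=\int_0^T \1_{\{X_r<0\}}\,\D r,\quad T\ge0,$$
and fix a starting point $y$ and an allowance $s\ge0$. Theorem~\ref{thm1} states that the laws $\p_y(\,\cdot\mid\Gamma_T\le s)$ converge for $T\to\infty$ precisely when
$$X\text{ does not drift to }-\infty\qquad\text{or}\qquad \E\big[X_1\e^{\beta X_1}\big]=0\ \text{ for some }\beta>0.$$
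The only processes left out are the monotone ones and the lattice processes with $\E\,\e^{\beta X_1}<1$ for some $\beta>0$. In particular, the theorem covers every oscillating Lévy process, whether or not it has moments or satisfies Spitzer's condition. If the criterion fails, a positive amount of mass escapes to $+\infty$ in bounded time, and no subsequence converges.

Theorem~\ref{thm2} describes the limit. It visits the negative half-line only up to a finite time $g$ and then continues as a Lévy process conditioned to stay positive. A negative drift produces an effect that is absent from \cite{AS22}. With probability bounded away from $0$, the conditioned path returns below $0$ at times which diverge with $T$. These visits disappear in the limit, but they bias it towards paths that save part of their allowance.

Work following \cite{AS22} has dealt with Brownian motion under other constraints, such as limited time outside an interval \cite{AKS23}, a restricted $L_2$-norm \cite{ALS26} and a restricted average of a confining potential \cite{Sch26}. Related penalizations are studied in \cite{NRY09} for Brownian motion and in \cite{Iba26} for Lévy processes. We are not aware of an earlier result on the present conditioning for processes with jumps and $s>0$.

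The case $s=0$ is the classical conditioning to stay positive. Bertoin and Doney \cite{BD94} proved convergence for all oscillating random walks. Chaumont and Doney \cite{CD05} treated general Lévy processes with an exponential instead of a deterministic time horizon, and Hirano \cite{Hir01} treated negative drift under exponential moment conditions. For negative drift, Denisov and Shneer \cite{DS13}, building on \cite{Don89}, found the asymptotics of survival probabilities under two assumptions: that $t^{-1}\p(X_t\ge0)$ is convolution equivalent, and that $\p(X_t\ge0)/\p(X_t\ge x)$ has an exponential limit. Our Theorem~\ref{thm3} yields the ratio limits without such hypotheses, although it does not give the explicit rate of decay obtained in \cite{DS13}. For negative drift, the criterion above appears to be new even when $s=0$.

The argument in \cite{AS22} uses explicit formulas for Brownian bridges, which are not available here. Instead, the quantile identity of Wendel, Port and Dassios \cite{Das96} reduces the problem to survival probabilities. As in \cite{Don89,DS13}, the Wiener--Hopf factorization links these to $\p(X_t\ge0)$, which we control by Csiszár's entropy argument \cite{Csi84}. The step that makes tail assumptions unnecessary is Proposition~\ref{key}, where we bound the contribution of late minima by inserting a piece of path of fixed length.

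Section~\ref{Sec2} contains the precise statements, and Section~\ref{Sec3} collects the identities from fluctuation theory that we use. The ratio limit theorem is proved in Section~\ref{Sec4} and the convergence criterion in Section~\ref{Sec5}. The description of the limit is derived in Section~\ref{Sec6}.

\section{Main Results}
\label{Sec2}

Let $X$ be the coordinate process on the Skorokhod space $\DD=\DD([0,\infty))$, and let $\FF_t:=\sigma(X_r:r\le t)$. Under $\p_x$, it is a Lévy process starting in $x$. We write $\p:=\p_0$ as well as $S_t:=\sup_{r\le t}X_r$ and $I_t:=\inf_{r\le t}X_r$. Throughout, we exclude monotone processes:
\begin{itemize}
\item[(A1)] We have $\p(X_1>0)>0$ and $\p(X_1<0)>0$.
\end{itemize}
The function $\psi(\beta):=\log\E\,\e^{\beta X_1}\in(-\infty,\infty]$, $\beta\ge0$, is lower semicontinuous, strictly convex where it is finite, and tends to $\infty$. Hence it has a unique minimizer $\theta\ge0$. We set $\gamma:=-\psi(\theta)\ge0$ and define the law $\p_x^*$ of another Lévy process by
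$$\frac{\D\p_x^*}{\D\p_x}\Big|_{\FF_t}=\e^{\theta(X_t-x)+\gamma t},\quad t\ge0.$$
If $\theta=0$, then $\gamma=0$ and $\p^*=\p$. If $\theta>0$, then $\gamma>0$, the process drifts to $-\infty$ under $\p$, and $\E^*X_1=\psi'(\theta-)\le0$. Our second standing assumption only concerns this case:
\begin{itemize}
\item[(A2)] If $\theta>0$, then $X$ is non-lattice. That is, it has a Gaussian component or its Lévy measure is not concentrated on any lattice $d\Z$.
\end{itemize}
By the preceding remarks, the criterion from the introduction is equivalent to the following condition:
\begin{itemize}
\item[(C)] Under $\p^*$, the process $X$ does not drift to $-\infty$.
\end{itemize}

Next we introduce the functions in terms of which the limit is expressed. Let
\begin{equation}
\label{kappa}
\kappa(\lambda,\beta):=\exp\left(\int_0^\infty\frac1t\,\E\big[\e^{-t}-\e^{-\lambda t+\beta X_t};X_t<0\big]\,\D t\right),\quad\lambda>0,\ \beta\ge0,
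\end{equation}
be the Laplace exponent of the descending ladder process (see Section~\ref{Sec3}). There are a measure $U$ on $[0,\infty)^2$, a constant $d_0\ge0$ and a non-increasing right-continuous function $\nu\ge0$ on $(0,\infty)$ with
\begin{equation}
\label{Unu}
\frac1{\kappa(\lambda,\beta)}=\int\e^{-\lambda r-\beta z}\,U(\D r,\D z),\qquad \frac{\kappa(\lambda,0)}{\lambda}=d_0+\int_0^\infty\e^{-\lambda t}\nu(t)\,\D t.
\end{equation}
We set $V(x):=0$ for $x<0$ and
$$V(x):=\int_{[0,\infty)\times[0,x]}\e^{\gamma r-\theta z}\,U(\D r,\D z),\quad x\ge0.$$
Up to a constant factor, this is the renewal function of the descending ladder heights under $\p^*$. For $x\in\R$ and $u\ge0$, let
$$H(x,u):=\e^{\gamma u}\,\E\big[\e^{\theta S_u}V(x+S_u)\big],\qquad h(x,u):=\E^*V(x+S_u),\qquad k(u):=\e^{\gamma u}\,\E\,\e^{\theta S_u}.$$
All three functions are defined to be $0$ for $u<0$. If $\theta=0$, then $H=h$ and $k=\1_{[0,\infty)}$.

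A pair $(y,s)\in\R\times[0,\infty)$ is called \emph{admissible} if $\p_y(\Gamma_T\le s)>0$ for all $T$, so that the conditioning makes sense. By \eqref{Dassios} and Theorem~\ref{thm3} below, this holds whenever $\p(y+S_s>0)>0$.

\begin{thm}
\label{thm1}
Let $(y,s)$ be admissible.
\begin{enumerate}[(a)]
\item Suppose that (C) holds. Then $0<H(y,s)<\infty$ and
$$\p_y(\Gamma_T\le s)\sim\e^{\theta y}H(y,s)\,\nu(T),\quad T\to\infty.$$
There is a probability measure $\Q_{y,s}$ on $\DD$ with
\begin{equation}
\label{Qdef}
\frac{\D\Q_{y,s}}{\D\p_y^*}\Big|_{\FF_t}=\frac{H(X_t,s-\Gamma_t)}{H(y,s)},\quad t\ge0,
\end{equation}
and we have
$$\lim_{T\to\infty}\ \sup_{\Lambda\in\FF_t}\big|\p_y(\Lambda\mid\Gamma_T\le s)-\Q_{y,s}(\Lambda)\big|=0,\quad t\ge0.$$
In particular, $\p_y(\,\cdot\mid\Gamma_T\le s)$ converges weakly in $\DD$ to $\Q_{y,s}$.
\item Suppose that (C) fails. Then there are $t_0,c>0$ such that
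$$\liminf_{T\to\infty}\p_y(X_{t_0}>K\mid\Gamma_T\le s)\ge c\quad\text{for all }K>0.$$
In particular, the conditional laws do not converge weakly in $\DD$ along any sequence $T_n\to\infty$.
\end{enumerate}
\end{thm}

To describe the limit, let $\Gamma:=\lim_{T\to\infty}\Gamma_T$ and
$$g:=\sup\{r\ge0:X_r<0\},\qquad g_T:=\sup\{r\in[0,T]:X_r<0\},$$
where $\sup\emptyset:=0$. If (C) holds and $V(x)>0$, let $\p_x^\uparrow$ be the law with density $\1_{\{I_t\ge0\}}V(X_t)/V(x)$ with respect to $\p_x^*$ on $\FF_t$. This is the $\p^*$-process conditioned to stay positive (see \cite{CD05} and Lemma~\ref{Vlem}).

\begin{thm}
\label{thm2}
Suppose that (C) holds, and let $(y,s)$ be admissible.
\begin{enumerate}[(a)]
\item We have $\Q_{y,s}(g<\infty)=1$. For $t\ge0$, $\Lambda\in\FF_t$ and Borel sets $B\subseteq\DD$,
\begin{equation}
\label{decomp}
\Q_{y,s}\big(\Lambda,\ g\le t,\ X_{t+\cdot}\in B\big)=\frac{\E_y^*\big[\1_\Lambda\,k(s-\Gamma_t)V(X_t)\,\p^\uparrow_{X_t}(B)\big]}{H(y,s)}.
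\end{equation}
In particular, $\Q_{y,s}(g\le t)=\E_y^*[k(s-\Gamma_t)V(X_t)]/H(y,s)$.
\item Let $h(y,\D v)$ be the measure on $[0,\infty)$ with distribution function $h(y,\cdot\,)$. Then
$$\Q_{y,s}(\Gamma\le u)=\frac1{H(y,s)}\int_{[0,u]}k(s-v)\,h(y,\D v),\quad u\in[0,s].$$
For $\theta=0$, this equals $\E V(y+S_u)/\E V(y+S_s)$.
\item We have
$$\lim_{t\to\infty}\lim_{T\to\infty}\p_y(g_T>t\mid\Gamma_T\le s)=1-\frac{h(y,s)}{H(y,s)}.$$
This vanishes if $\theta=0$, and it is positive if $\theta>0$ and $h(y,s-)>0$.
\end{enumerate}
\end{thm}

For standard Brownian motion, we have $\theta=0$, $V(x)=\sqrt2\,x^+$ and $\nu(T)=(\pi T)^{-1/2}$, so that
$$\sqrt\pi\,h(y,u)=\sqrt{2\pi}\,\E(y+|X_u|)^+=
\begin{cases}
\int_0^u t^{-1/2}\e^{-\frac{y^2}{2t}}\,\D t,&y\le0,\\
\sqrt{2\pi}\,y+2\sqrt u,&y\ge0.
\end{cases}$$
Thus we recover the convergence in Theorem~1 of \cite{AS22}, now in total variation on bounded time intervals, and the formula in Theorem~2 of \cite{AS22}. The next corollary shows that the law of $\Gamma$ found in \cite{BB11} is shared by a large class of processes. It also identifies the effect of a negative drift.

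\begin{cor}
\label{cor}
\begin{enumerate}[(a)]
\item Suppose that $\p(X_t<0)=\rho\in(0,1)$ for all $t>0$, and let $s>0$. Then $\Q_{0,s}(\Gamma\le u)=(u/s)^\rho$ for $u\in[0,s]$. This applies to strictly stable processes, and, with $\rho=\frac12$, to all symmetric processes that are not compound Poisson.
\item In the setting of Theorem~\ref{thm2}, let $\Q^*_{y,s}$ be the limit obtained from $\p^*$ in place of $\p$. Then
$$\frac{\D\Q_{y,s}}{\D\Q_{y,s}^*}=\frac{h(y,s)}{H(y,s)}\,k(s-\Gamma).$$
For Brownian motion with drift $-\mu<0$, the measure $\Q^*_{y,1}$ is the law constructed in \cite{AS22}, and $k(u)=2\e^{\mu^2u/2}\Phi(\mu\sqrt u)$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{cor}

All of this rests on the following ratio limit theorem for the survival probabilities
$$q_T(x):=\p_x(I_T\ge0),\quad x\in\R,\ T\ge0.$$
It holds whether or not (C) is satisfied.

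\begin{thm}
\label{thm3}
The function $\nu$ is strictly positive, and for all $t,x\in\R$ we have
$$\lim_{T\to\infty}\frac{\nu(T-t)}{\nu(T)}=\e^{\gamma t}\qquad\text{and}\qquad\lim_{T\to\infty}\frac{q_T(x)}{\nu(T)}=W(x):=\e^{\theta x}V(x).$$
\end{thm}

Assumption (A2) cannot simply be dropped from Theorem~\ref{thm3}. A standard Poisson process with added drift $-2$ has $\gamma>0$. Started in $1$, it can cross $0$ only at multiples of $\frac12$. Hence $q_T(1)$ is constant between these times, and $q_{T-1/4}(1)/q_T(1)$ does not converge to $\e^{\gamma/4}$.

\section{Fluctuation Identities and Properties of $V$}
\label{Sec3}

We begin with four known facts. The first three can be found in Chapter~VI of \cite{Ber96} and in Sections~45 and~48 of \cite{Sat99}.

\emph{The ladder process.} Under $\p$, the descending ladder process $(\sigma_\ell,\eta_\ell)_{\ell\ge0}$ is a possibly killed bivariate subordinator, with $\sigma_\ell=\eta_\ell=\infty$ after killing. Each $\sigma_\ell$ is a stopping time, and $\eta_\ell=-X_{\sigma_\ell}=-I_{\sigma_\ell}$ a.s.\ on $\{\sigma_\ell<\infty\}$. Given this event, the increments of $X$ after $\sigma_\ell$ and those of $(\sigma,\eta)$ after $\ell$ form a copy of $(X,\sigma,\eta)$ that is independent of $(\sigma_\ell,\eta_\ell)$. By Fristedt's formula, the ladder process can be normalized to have Laplace exponent \eqref{kappa}. Consequently, \eqref{Unu} holds with
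$$U=\int_0^\infty\p\big((\sigma_\ell,\eta_\ell)\in\cdot\,\big)\,\D\ell,$$
where $d_0$ is the drift of $\sigma$ and $\nu$ is its killing rate plus the tail of its Lévy measure.

If $0$ is irregular for $(-\infty,0)$, the strict new minima occur at a discrete set of times. The ladder process then runs through them according to an independent Poisson clock, which we add to the filtration. This includes compound Poisson processes, for which \eqref{kappa} is the Spitzer--Baxter identity for the embedded random walk.

\emph{The Wiener--Hopf factorization.} Let $b(\D t):=d_0\delta_0(\D t)+\nu(t)\,\D t$, which has Laplace transform $\hat b(\lambda)=\kappa(\lambda,0)/\lambda$. Then
\begin{equation}
\label{WH}
\int_0^\infty\e^{-\lambda T}\,\E\,\e^{\beta I_T}\,\D T=\frac{\hat b(\lambda)}{\kappa(\lambda,\beta)},\quad\lambda>0,\ \beta\ge0.
\end{equation}

\emph{Rogozin's criterion.} We write
$$a(t,x):=\p(X_t\ge-x),\qquad a(t):=a(t,0).$$
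The process drifts to $-\infty$ if and only if $\int_1^\infty t^{-1}a(t)\,\D t<\infty$. Frullani's integral turns \eqref{kappa} into
\begin{equation}
\label{bhat}
\hat b(\lambda)=\exp\left(\int_0^\infty\frac{\e^{-\lambda t}-\e^{-t}}{t}\,a(t)\,\D t\right),
\end{equation}
so an equivalent condition is $\hat b(0+)<\infty$.

\emph{The quantile identity.} Let $0<u<T$. Dassios \cite{Das96} proved for every Lévy process starting in $0$ that $\inf\{z:\int_0^T\1_{\{X_r\le z\}}\D r>u\}$ has the law of $S_u+I'_{T-u}$, where $I'$ is an independent copy of $I$. The quantile is at least $-x$ exactly when the path spends at most $u$ time units strictly below $-x$. Hence
\begin{equation}
\label{Dassios}
p_T(x,u):=\p_x(\Gamma_T\le u)=\E\,q_{T-u}(x+S_u),\quad x\in\R,\ 0\le u<T.
\end{equation}
The case $u=0$ follows from right-continuity and the a.s.\ absence of a jump at time $T$.

We now record the properties of $V$. The proof of part~(c) follows that of Lemma~1 in \cite{CD05}. We include it because compound Poisson processes are excluded there.

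\begin{lem}
\label{Vlem}
\begin{enumerate}[(a)]
\item On $[0,\infty)$, the function $V$ is finite, non-decreasing, right-continuous and subadditive. It is bounded if $X$ drifts to $+\infty$ under $\p^*$. Replacing $\p$ by $\p^*$ turns $\theta$ and $\gamma$ into $0$ and multiplies $V$ by a positive constant.
\item We have $V(x)>0$ if and only if $q_T(x)>0$ for some $T>0$. In particular, $V(x)>0$ for $x>0$.
\item If (C) holds, then $\E_x^*[V(X_t);I_t\ge0]=V(x)$ for all $x\in\R$ and $t>0$. If (C) fails, the left-hand side is strictly smaller than $V(x)$ whenever $V(x)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We mark the objects associated with $\p^*$ by a star. Since $\psi^*(\beta)=\psi(\theta+\beta)-\psi(\theta)\ge0$ for $\beta\ge0$, we have $\theta^*=\gamma^*=0$. By \eqref{kappa}, the ratio $\kappa(\lambda-\gamma,\beta+\theta)/\kappa^*(\lambda,\beta)$ does not depend on $\lambda>\gamma$ and $\beta\ge0$. Hence $U^*$ is a constant multiple of $\e^{\gamma r-\theta z}U(\D r,\D z)$, and $V$ is a constant multiple of the renewal function of $\eta$ under $\p^*$. This subordinator is non-zero by (A1), and it is killed if $X$ drifts to $+\infty$. The listed properties are standard for such renewal functions.

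(b) Let $V_\lambda(x):=\int\1_{\{z\le x\}}\e^{-\lambda r}U(\D r,\D z)$. Inverting \eqref{WH} in $\beta$ gives
\begin{equation}
\label{qLaplace}
\int_0^\infty\e^{-\lambda T}q_T(x)\,\D T=\hat b(\lambda)V_\lambda(x).
\end{equation}
This proves the claim because $V$ and $V_\lambda$ have the same zeros.

(c) By (a), we may assume $\p=\p^*$. The Markov property and \eqref{qLaplace} yield
$$\e^{-\lambda t}\,\E_x[V_\lambda(X_t);I_t\ge0]=V_\lambda(x)-\frac1{\hat b(\lambda)}\int_0^t\e^{-\lambda T}q_T(x)\,\D T.$$
For $\lambda\downarrow0$, we have $V_\lambda\uparrow V$. The claim follows from monotone convergence, Rogozin's criterion and (b).
\end{proof}

\section{Ratio Limits for Survival Probabilities}
\label{Sec4}

We prove Theorem~\ref{thm3} by first establishing ratio limits for the free probabilities $a(t,x)$ and then transferring them to $q_T(x)$. The following lemma on supports is the only place where (A2) enters.

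\begin{lem}
\label{support}
\begin{enumerate}[(a)]
\item Given $K,R>0$, we have $\inf_{u\in[N-R,N]}\p(X_u>K)>0$ for all large $N$. The same holds for $-X$.
\item Let $x\in\R$ and $\eps>0$. For all large $u$, there are bounded intervals $J_-\subseteq(-\infty,x]$ and $J_+\subseteq[x,\infty)$ such that $\p(X_u\in J_\pm)>0$ and $\theta|z-x|\le\eps$ for all $z\in J_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $K'>0$ with $\p(I_{R+1}\ge-K')>0$, and let $n:=\lfloor N-R\rfloor$. The infimum is at least $\p(X_n>K+K')\,\p(I_{R+1}\ge-K')$. By (A1), this is positive for large $n$.

(b) For $\theta=0$, the claim follows from (a). Let $\theta>0$ and $\delta:=\eps/\theta$. It suffices to show that the support $\Sigma_u$ of $X_u$ meets both $(x-\delta,x)$ and $(x,x+\delta)$ for large $u$. This is clear if there is a Gaussian component.

Otherwise, let $D$ be the set of finite sums of non-zero points in the support of the Lévy measure. The Lévy--Itô decomposition shows $\Sigma_u+D\subseteq\Sigma_u$. By (A2), the group $D-D$ is dense, so there are $v,v'\in D$ with $0<v'-v<\delta$. Fix $w\in D\setminus\{0\}$. We assume $w>0$, the other case being symmetric. Choose $n$ with $n(v'-v)\ge w$. The points
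$$(n-j)v+jv'+iw\in D,\quad 0\le j\le n,\ i\ge0,$$
meet every open interval of length $\delta$ in $[nv,\infty)$. By (a), the set $\Sigma_u$ contains a point below $x-\delta-nv$ for all large $u$, which completes the proof.
\end{proof}

The first statement of the next proposition is an instance of the Gibbs conditioning principle, and we prove it by the argument of \cite{Csi84}. The second is in the spirit of Stone's ratio limit theorems \cite{Sto67}.

\begin{prop}
\label{free}
For each $u>0$, the restriction of $\p(\,\cdot\mid X_t\ge0)$ to $\FF_u$ converges in total variation to that of $\p^*$ for $t\to\infty$. Moreover, for each $x\in\R$,
\begin{equation}
\label{aratio}
\frac{a(t-r,x)}{a(t)}\to\e^{\gamma r+\theta x},\quad t\to\infty,
\end{equation}
locally uniformly in $r\in\R$.
\end{prop}

\begin{proof}
Chernoff's theorem, which needs no moment assumption (see Theorem~3.1 of \cite{Bah71}), gives $\log a(n)=-\gamma n+o(n)$ along the integers. We have $a(t)\le\e^{-\gamma t}$ and $a(t+t')\ge a(t)a(t')$. Together with Lemma~\ref{support}(a), this extends the asymptotics to real $t$.

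On $\FF_t$, the measure $\p(\,\cdot\mid X_t\ge0)$ has the density
$$\frac{\1_{\{X_t\ge0\}}\e^{-\theta X_t-\gamma t}}{a(t)}\le\frac{\e^{-\gamma t}}{a(t)}=\e^{o(t)}$$
with respect to $\p^*$. Hence its relative entropy is $o(t)$. The $\lfloor t/u\rfloor$ consecutive increment paths of length $u$ are i.i.d.\ under $\p^*$ and identically distributed under $\p(\,\cdot\mid X_t\ge0)$. Relative entropy with respect to a product measure is superadditive. Therefore, the relative entropy on $\FF_u$ is at most $o(t)/\lfloor t/u\rfloor$, and Pinsker's inequality yields the first claim.

In terms of densities with respect to $\p$, we have shown
$$\E\left|\frac{a(t-u,X_u)}{a(t)}-\e^{\gamma u+\theta X_u}\right|\to0,\quad t\to\infty.$$
Fix $x$ and $\eps$, and let $u$ be large. We average over $\{X_u\in J_-\}$ and $\{X_u\in J_+\}$ with $J_\pm$ from Lemma~\ref{support}(b). Since $a(t-u,\cdot\,)$ is non-decreasing, all limit points of $a(t-u,x)/a(t)$ lie between $\e^{\gamma u+\theta x-\eps}$ and $\e^{\gamma u+\theta x+\eps}$. We apply this to the pairs $(u+r,x)$ and $(u,0)$, with $t+u$ in place of $t$, and divide. It follows that all limit points of the ratio in \eqref{aratio} lie between $\e^{\gamma r+\theta x-2\eps}$ and $\e^{\gamma r+\theta x+2\eps}$. This proves pointwise convergence. Local uniformity follows from the uniform convergence theorem for slowly varying functions (Theorem~1.2.1 of \cite{BGT87}).
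\end{proof}

The next result is the central estimate.

\begin{prop}
\label{key}
Fix $x\ge0$ and let
$$A(t):=\int_{[0,t]\times[0,x]}a(t-r,x-z)\,U(\D r,\D z),\quad t\ge0.$$
Then $A(t)/a(t)\to W(x)$ for $t\to\infty$.
\end{prop}

\begin{proof}
If $X$ drifts to $+\infty$ under $\p^*$, then $\theta=\gamma=0$ and $a(t,z)\to1$ for every $z$. In this case, the claim follows from $V(x)<\infty$ by dominated convergence. From now on, we may thus assume $\p^*(I_M\ge-x)\to0$ for $M\to\infty$.

For fixed $M$, Proposition~\ref{free} and bounded convergence give
$$\frac1{a(t)}\int_{[0,M]\times[0,x]}a(t-r,x-z)\,U(\D r,\D z)\to\int_{[0,M]\times[0,x]}\e^{\gamma r+\theta(x-z)}\,U(\D r,\D z).$$
The right-hand side increases to $W(x)$ for $M\to\infty$. It remains to estimate
$$A_M(t):=\int_0^\infty\E\big[a(t-\sigma_\ell,x-\eta_\ell);\ M<\sigma_\ell\le t,\ \eta_\ell\le x\big]\,\D\ell,$$
the part of $A(t)$ with $r>M$.

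Choose $\ell_0,K>0$ with $\p(\sigma_{\ell_0}\le K,\ x<\eta_{\ell_0}\le K)>0$. By Lemma~\ref{support}(a) and the strong Markov property, there is an $N\ge K$ such that
$$G:=\{\sigma_{\ell_0}\le N,\ \eta_{\ell_0}>x,\ X_N\ge x\}$$
has positive probability. This event is determined by time $N$ and does not depend on $M$ or $t$. For $\ell\ge0$, let $F_\ell$ be the event that the following three conditions hold:
\begin{enumerate}
\item We have $M<\sigma_\ell\le t$ and $\eta_\ell\le x$.
\item The event $G$ occurs for the increments of $X$ after $\sigma_\ell$ and of $(\sigma,\eta)$ after $\ell$.
\item We have $X_{t+N}-X_{\sigma_\ell+N}\ge-(x-\eta_\ell)$.
\end{enumerate}
The last increment is taken over an interval of length $t-\sigma_\ell$. Hence the Markov property at $\sigma_\ell$ and at $\sigma_\ell+N$ gives
$$\int_0^\infty\p(F_\ell)\,\D\ell=\p(G)A_M(t).$$
On $F_\ell$, we a.s.\ have
$$I_M\ge-x,\qquad X_{t+N}\ge-\eta_\ell+x-(x-\eta_\ell)=0,\qquad\eta_\ell\le x<\eta_{\ell+\ell_0}.$$
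Since $\eta$ is non-decreasing, the set of all $\ell$ with the last property has Lebesgue measure at most $\ell_0$. By Fubini's theorem,
$$\p(G)A_M(t)\le\ell_0\,\p(I_M\ge-x,\ X_{t+N}\ge0).$$
Both parts of Proposition~\ref{free} now yield
$$\limsup_{t\to\infty}\frac{A_M(t)}{a(t)}\le\frac{\ell_0\,\e^{-\gamma N}}{\p(G)}\,\p^*(I_M\ge-x),$$
and the right-hand side tends to $0$ for $M\to\infty$.
\end{proof}

To deduce Theorem~\ref{thm3}, we write $T\nu(T)$ and $Tq_T(x)$ as convolutions of one and the same measure with $a$ and $A$, respectively. Passing ratio limits through the exponential of a generating function in this way has a counterpart for power series in \cite{BeB03}.

\begin{proof}[Proof of Theorem~\ref{thm3}.]
For $x<0$, we have $q_T(x)=W(x)=0$, so fix $x\ge0$. We write $(b*f)(T):=\int_{[0,T]}f(T-v)\,b(\D v)$ and $\varphi:=b*a$. By Lemma~\ref{support}(a), $\varphi(T)$ is positive for large $T$.

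\textit{Step 1:} We derive the convolution identities. Differentiating \eqref{bhat} and \eqref{kappa} in $\lambda$ gives
$$-\hat b'(\lambda)=\hat b(\lambda)\int_0^\infty\e^{-\lambda t}a(t)\,\D t,\qquad
-\frac{\partial}{\partial\lambda}\frac{\hat b(\lambda)}{\kappa(\lambda,\beta)}=\frac{\hat b(\lambda)}{\kappa(\lambda,\beta)}\int_0^\infty\e^{-\lambda t}\,\E\,\e^{-\beta X_t^-}\,\D t,$$
where $X_t^-:=\max\{-X_t,0\}$. In view of \eqref{WH}, the second identity says that the measure $T\,\D T\,\p(-I_T\in\D z)$ is the convolution of $b\otimes\delta_0$, $U$ and $\D t\,\p(X_t^-\in\D z)$. Integrating over $z\in[0,x]$, and inverting the first identity as well, we obtain
\begin{equation}
\label{conv}
T\nu(T)=\varphi(T),\qquad Tq_T(x)=(b*A)(T)\qquad\text{for almost every }T>0.
\end{equation}

\textit{Step 2:} We show that convolution with $b$ preserves asymptotic ratios. Given $M\ge0$, choose $N\ge M$ with $c:=\inf_{[N,N+1]}a>0$. For large $T$, pick $v\in[T-N-1,T-N]$ with $\varphi(v)=v\nu(v)$. Since $a$ is supermultiplicative and $\nu$ is non-increasing, we get
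$$\varphi(T)\ge a(T-v)\varphi(v)\ge c\,(T-N-1)\,\nu(T-M).$$
Hence
\begin{equation}
\label{small}
\nu(T-M)=o(\varphi(T)),\quad T\to\infty.
\end{equation}
Now let $f$ be measurable and locally bounded with $f(t)/a(t)\to L\in[0,\infty)$. Given $\eps>0$, choose $M$ with $|f-La|\le\eps a$ on $(M,\infty)$. For $T>M$, we then have
$$|(b*f)(T)-L\varphi(T)|\le\eps\varphi(T)+M\nu(T-M)\sup_{[0,M]}|f-La|.$$
By \eqref{small}, it follows that $(b*f)(T)/\varphi(T)\to L$.

\textit{Step 3:} We apply Step~2 twice. The choice $f=A$ and Proposition~\ref{key} give
\begin{equation}
\label{Aratio}
\frac{(b*A)(T)}{\varphi(T)}\to W(x).
\end{equation}
For $t>0$ and $f=a(\,\cdot+t)$, we have $0\le\varphi(T+t)-(b*f)(T)\le t\nu(T)$. Together with \eqref{aratio} and \eqref{small}, this yields
\begin{equation}
\label{phiratio}
\frac{\varphi(T+t)}{\varphi(T)}\to\e^{-\gamma t}.
\end{equation}
By the uniform convergence theorem, \eqref{phiratio} holds locally uniformly in $t\in\R$.

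It remains to remove the null set in \eqref{conv}. Given $\delta>0$ and a large $T$, choose $T_-\in(T-\delta,T)$ and $T_+\in(T,T+\delta)$ outside this set. Both $\nu(T)$ and $q_T(x)$ lie between their values at $T_+$ and $T_-$. Using \eqref{conv}, \eqref{Aratio} and \eqref{phiratio}, and letting first $T\to\infty$ and then $\delta\downarrow0$, we obtain
$$\frac{T\nu(T)}{\varphi(T)}\to1\qquad\text{and}\qquad\frac{Tq_T(x)}{\varphi(T)}\to W(x).$$
In view of \eqref{phiratio} and the monotonicity of $\nu$, all claims follow.
\end{proof}

\section{Proof of the Convergence Criterion}
\label{Sec5}

To insert Theorem~\ref{thm3} into \eqref{Dassios}, we need uniform integrability with respect to the law of $S_u$. We obtain it by comparing the supremum with the endpoint of a surviving path.

\begin{lem}
\label{compare}
Given $x\in\R$ and $u\ge0$, there are $x',C>0$ such that
$$\E_xf(S_u)\le C\,\E_{x'}[f(X_u);I_u\ge0]$$
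for every non-decreasing function $f:\R\to[0,\infty)$.
\end{lem}

\begin{proof}
Choose $K>0$ with $c:=\p(I_u\ge-K)>0$, and let $x':=|x|+K+1$. For $z\in\R$, the strong Markov property at the first passage above $z$ gives
$$c\,\p_x(S_u>z)\le\p_x(X_u\ge z-K)\le\p_{x'}(X_u>z).$$
The events $\{X_u>z\}$ and $\{I_u\ge0\}$ are increasing in the increments of $X$. We apply Harris' inequality on dyadic grids and let the mesh tend to $0$ to get
$$c\,\p_{x'}(X_u>z)\le\p_{x'}(X_u>z,\ I_u\ge0).$$
This is the claim for $f=\1_{(z,\infty)}$ with $C=c^{-2}$. Closed half-lines and constants follow by taking limits, and general $f$ by integrating over level sets.
\end{proof}

In the next proposition, we set $p_T(x,u):=0$ for $u<0$.

\begin{prop}
\label{L1}
Suppose that (C) holds, and let $y\in\R$ and $s,t\ge0$. Then $H(y,s)<\infty$ and
\begin{equation}
\label{L1conv}
\frac{p_{T-t}(X_t,s-\Gamma_t)}{\nu(T)}\to\e^{\gamma t+\theta X_t}H(X_t,s-\Gamma_t)\quad\text{in }L^1(\p_y)
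\end{equation}
for $T\to\infty$. Moreover,
\begin{equation}
\label{mart}
\E_y^*H(X_t,s-\Gamma_t)=H(y,s).
\end{equation}
\end{prop}

\begin{proof}
The functions $f_T:=q_T/\nu(T)$ are non-decreasing, and they converge pointwise to $W$ by Theorem~\ref{thm3}. Fix $x\in\R$ and $u\ge0$, take $x'$ and $C$ from Lemma~\ref{compare}, and let $m(\D z):=\p_{x'}(X_u\in\D z,\ I_u\ge0)$. Using Theorem~\ref{thm3} for the limit and Lemma~\ref{Vlem}(c) for the last equality, we get
$$\int f_T\,\D m=\frac{q_{T+u}(x')}{\nu(T)}\to\e^{-\gamma u}W(x')=\int W\,\D m.$$
By Scheffé's lemma, $f_T\to W$ in $L^1(m)$. Lemma~\ref{compare} now shows $\E_xW(S_u)<\infty$ and
$$\limsup_{T\to\infty}\E_x[f_T(S_u);S_u>K]\le C\int_{(K,\infty)}W\,\D m,$$
which tends to $0$ for $K\to\infty$. On $\{S_u\le K\}$, bounded convergence applies. Consequently,
\begin{equation}
\label{supL1}
f_T(S_u)\to W(S_u)\quad\text{in }L^1(\p_x).
\end{equation}
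Combining this with \eqref{Dassios} and Theorem~\ref{thm3}, we obtain
\begin{equation}
\label{pointwise}
\frac{p_{T-t}(x,u)}{\nu(T)}\to\e^{\gamma(t+u)}\,\E_xW(S_u)=\e^{\gamma t+\theta x}H(x,u)<\infty.
\end{equation}
So \eqref{L1conv} holds pointwise. For $T>t+s$, formula \eqref{Dassios} and the Markov property give
$$p_{T-t}(X_t,s-\Gamma_t)\le p_{T-t}(X_t,s)\le\E_y\big[q_{T-t-s}(S_{t+s})\,\big|\,\FF_t\big].$$
After division by $\nu(T)$, the right-hand side converges in $L^1(\p_y)$ by \eqref{supL1}. Hence the left-hand side of \eqref{L1conv} is uniformly integrable along every sequence $T_n\to\infty$, which proves \eqref{L1conv}. Its expectation is $p_T(y,s)/\nu(T)$, so a comparison with \eqref{pointwise} yields \eqref{mart}.
\end{proof}

Part~(a) of Theorem~\ref{thm1} is now a matter of dividing. For part~(b), we show that the defect in Lemma~\ref{Vlem}(c) is carried by paths that reach arbitrarily high levels in bounded time.

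\begin{proof}[Proof of Theorem~\ref{thm1}.]
\textit{Part (a):} By admissibility and \eqref{Dassios}, we have $q_1(y+S_s)>0$ with positive $\p$-probability. Hence $H(y,s)>0$ by Lemma~\ref{Vlem}(b). The asymptotics of $\p_y(\Gamma_T\le s)$ are contained in \eqref{pointwise}.

On $\FF_t$, the conditional law has the density $p_{T-t}(X_t,s-\Gamma_t)/p_T(y,s)$ with respect to $\p_y$. By Proposition~\ref{L1}, this density converges in $L^1(\p_y)$ to
$$\e^{\theta(X_t-y)+\gamma t}\,\frac{H(X_t,s-\Gamma_t)}{H(y,s)}.$$
This is convergence in total variation on $\FF_t$ to the probability measure in \eqref{Qdef}. The limits are consistent in $t$. Kolmogorov's extension theorem, applied to the successive pieces of path of unit length, therefore yields $\Q_{y,s}$. Weak convergence follows because two paths that agree on $[0,t]$ are close in the Skorokhod metric, uniformly so for $t\to\infty$.

\textit{Part (b):} Applying Lemma~\ref{compare} with $f=q_{T-s}$ to \eqref{Dassios}, we find $y',C>0$ with $p_T(y,s)\le Cq_T(y')$ for all $T>s$. Theorem~\ref{thm3} gives
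\begin{equation}
\label{upper}
p_T(y,s)=O(\nu(T)).
\end{equation}
Next, there are $t_1>0$ and $x_1\ge0$ with
$$V(x_1)>0\qquad\text{and}\qquad c_1:=\p_y(\Gamma_{t_1}\le s,\ X_{t_1}\ge x_1)>0.$$
Indeed, the event $\{\Gamma_{s+1}\le s\}$ has positive probability, and on it the path spends at least one time unit in $[0,\infty)$ before time $s+1$. If $X$ is compound Poisson, then $V(0)>0$, and Fubini's theorem provides $t_1$ for $x_1=0$. Otherwise, the time spent in $0$ vanishes a.s.\ (Proposition~I.15 of \cite{Ber96}), and Fubini's theorem provides $t_1$ together with some $x_1>0$.

Let $t_0:=t_1+1$ and $T>t_0$. By the Markov property and monotonicity in the starting point,
\begin{align*}
\p_y(X_{t_0}>K,\ \Gamma_T\le s)&\ge c_1\,\p_{x_1}(X_1>K,\ I_{T-t_1}\ge0)\\
&=c_1\Big(q_{T-t_1}(x_1)-\E_{x_1}\big[q_{T-t_0}(X_1);\ I_1\ge0,\ X_1\le K\big]\Big).
\end{align*}
Theorem~\ref{thm3} and bounded convergence imply
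$$\liminf_{T\to\infty}\frac{\p_y(X_{t_0}>K,\ \Gamma_T\le s)}{\nu(T)}\ge c_1\e^{\gamma t_1+\theta x_1}\Big(V(x_1)-\E_{x_1}^*[V(X_1);I_1\ge0]\Big).$$
The right-hand side does not depend on $K$, and it is positive by Lemma~\ref{Vlem}(c). Together with \eqref{upper}, this proves the first claim. The second follows because weak convergence in $\DD$ would make the laws of $S_{t_0}$ tight.
\end{proof}

\section{Proofs of the Remaining Results}
\label{Sec6}

The description of $\Q_{y,s}$ comes from the fact that, for large times, the density \eqref{Qdef} factorizes into a function of the position and a function of the remaining allowance.

\begin{lem}
\label{factor}
Suppose that (C) holds, and let $y\in\R$ and $s\ge0$. Then $H(x,u)\ge k(u)V(x)$ for all $x,u\in\R$, and
$$\Delta(t):=\E_y^*\big[H(X_t,s-\Gamma_t)-k(s-\Gamma_t)V(X_t)\big]\to0,\quad t\to\infty.$$
\end{lem}

\begin{proof}
Note that $k(u)V(1)\le H(1,u)<\infty$, so $k$ is finite. For $x\in\R$ and $u\in[0,s]$, monotonicity and subadditivity of $V$ give
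$$0\le H(x,u)-k(u)V(x)\le R(x):=\e^{\gamma s}\,\E\big[\e^{\theta S_s}\big(V(x+S_s)-V(x)\big)\big]\le H(0,s).$$
Thus $\Delta(t)\le\E_y^*[R(X_t);\Gamma_t\le s]$ with $R$ bounded. If $X$ oscillates under $\p^*$, then \eqref{Dassios} shows $\p_y^*(\Gamma_t\le s)\to0$. If it drifts to $+\infty$, then $V$ is bounded, so that $R(x)\to0$ for $x\to\infty$. In both cases, $\Delta(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.]
\textit{Part (a):} By a monotone class argument, it suffices to prove \eqref{decomp} for $B\in\FF_v$ with some $v\ge0$. For $t'\ge t+v$, let
$$E_{t'}:=\Lambda\cap\{X_{t+\cdot}\in B\}\cap\{X_r\ge0\text{ for all }r\in[t,t']\}\in\FF_{t'}.$$
On this event, we have $\Gamma_{t'}=\Gamma_t$. By \eqref{Qdef} and Lemma~\ref{factor}, the number $H(y,s)\Q_{y,s}(E_{t'})$ differs by at most $\Delta(t')$ from
$$\E_y^*\big[k(s-\Gamma_t)V(X_{t'});E_{t'}\big]=\E_y^*\big[\1_\Lambda\,k(s-\Gamma_t)V(X_t)\,\p_{X_t}^\uparrow(B)\big].$$
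For $t'\to\infty$, the events $E_{t'}$ decrease to the event in \eqref{decomp}, which proves this formula. Taking $\Lambda=B=\DD$ and using \eqref{mart}, we get
$$\Q_{y,s}(g\le t)=1-\frac{\Delta(t)}{H(y,s)}\to1,\quad t\to\infty.$$

\textit{Part (b):} Let $m_t(\D v):=\E_y^*[V(X_t);\Gamma_t\in\D v]$. We apply \eqref{mart} and Lemma~\ref{factor} to $\p^*$ in place of $\p$, with allowance $u$. In view of Lemma~\ref{Vlem}(a), this gives
\begin{equation}
\label{mt}
m_t([0,u])\to h(y,u),\quad t\to\infty,\ u\ge0.
\end{equation}
The function $h(y,\cdot\,)$ is non-decreasing and right-continuous, and $k$ is continuous on $[0,s]$, by dominated convergence. Since $\Gamma=\Gamma_t$ on $\{g\le t\}$, part~(a) and \eqref{mt} yield
$$H(y,s)\,\Q_{y,s}(g\le t,\ \Gamma\le u)=\int_{[0,u]}k(s-v)\,m_t(\D v)\to\int_{[0,u]}k(s-v)\,h(y,\D v)$$
for $u\in[0,s]$. As $g$ is a.s.\ finite, the claim follows.

\textit{Part (c):} For $T>t$, we have
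$$\p_y(g_T\le t,\ \Gamma_T\le s)=\E_y[q_{T-t}(X_t);\Gamma_t\le s].$$
The integrand is at most $p_{T-t}(X_t,s-\Gamma_t)$, so Proposition~\ref{L1} supplies uniform integrability after division by $\nu(T)$. By Theorem~\ref{thm3} and Theorem~\ref{thm1}(a),
$$\lim_{T\to\infty}\p_y(g_T\le t\mid\Gamma_T\le s)=\frac{\e^{\gamma t}\,\E_y[W(X_t);\Gamma_t\le s]}{\e^{\theta y}H(y,s)}=\frac{m_t([0,s])}{H(y,s)}.$$
Now \eqref{mt} gives the formula. Finally, part~(b) with $u=s$ shows
$$H(y,s)-h(y,s)=\int_{[0,s]}\big(k(s-v)-1\big)\,h(y,\D v).$$
If $\theta>0$, the integrand is non-negative, and it is positive for $v<s$. If $\theta=0$, it vanishes.
\end{proof}

It remains to treat the special cases.

\begin{proof}[Proof of Corollary~\ref{cor}.]
\textit{Part (a):} By Rogozin's criterion, $X$ does not drift to $-\infty$, so $\theta=0$ and (C) holds. According to Getoor and Sharpe \cite{GS94}, the assumption implies that $\Gamma_T/T$ has the beta distribution with parameters $\rho$ and $1-\rho$ under $\p$. In particular, $(0,s)$ is admissible. Theorem~\ref{thm2}(b) and \eqref{pointwise} give
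$$\Q_{0,s}(\Gamma\le u)=\frac{h(0,u)}{h(0,s)}=\lim_{T\to\infty}\frac{p_T(0,u)}{p_T(0,s)}=\left(\frac us\right)^\rho.$$

\textit{Part (b):} We compare \eqref{decomp} for $\p$ and for $\p^*$. This proves the formula for the density on each of the events $\{g\le t\}$, whose union has probability $1$ under both measures. For Brownian motion with drift $-\mu$, we have $\theta=\mu$, and $\p^*$ is the Wiener measure. Hence $\Q^*_{y,1}$ is the limit in Theorem~1 of \cite{AS22}, and
$$k(u)=\E^*\e^{\mu(S_u-X_u)}=\E^*\e^{\mu|X_u|}=2\e^{\mu^2u/2}\Phi(\mu\sqrt u).\qedhere$$
\end{proof}

\begin{thebibliography}{AKS23}
\small
\bibitem[AKS23]{AKS23} F.~Aurzada, M.~Kolb and D.T.~Schickentanz. Brownian motion conditioned to spend limited time outside a bounded interval -- an extreme example of entropic repulsion. arXiv:2308.04866, 2023.
\bibitem[ALS26]{ALS26} F.~Aurzada, M.~Lifshits and D.T.~Schickentanz. Brownian motion conditioned to have restricted $L_2$-norm. \emph{Ann. Inst. Henri Poincaré Probab. Stat.}, 62(2):941--955, 2026.
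\bibitem[AS22]{AS22} F.~Aurzada and D.T.~Schickentanz. Brownian motion conditioned to spend limited time below a barrier. \emph{Stochastic Process. Appl.}, 146, 2022. arXiv:2104.06354.
\bibitem[Bah71]{Bah71} R.R.~Bahadur. \emph{Some Limit Theorems in Statistics}. SIAM, 1971.
\bibitem[BB11]{BB11} I.~Benjamini and N.~Berestycki. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. Henri Poincaré Probab. Stat.}, 47, 2011.
\bibitem[BD94]{BD94} J.~Bertoin and R.A.~Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.}, 22, 1994.
\bibitem[BeB03]{BeB03} J.P.~Bell and S.N.~Burris. Asymptotics for logical limit laws: when the growth of the components is in an RT class. \emph{Trans. Amer. Math. Soc.}, 355, 2003.
\bibitem[Ber96]{Ber96} J.~Bertoin. \emph{Lévy Processes}. Cambridge University Press, 1996.
\bibitem[BGT87]{BGT87} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
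\bibitem[CD05]{CD05} L.~Chaumont and R.A.~Doney. On Lévy processes conditioned to stay positive. \emph{Electron. J. Probab.}, 10:948--961, 2005.
\bibitem[Csi84]{Csi84} I.~Csiszár. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.}, 12, 1984.
\bibitem[Das96]{Das96} A.~Dassios. Sample quantiles of stochastic processes with stationary and independent increments. \emph{Ann. Appl. Probab.}, 6, 1996.
\bibitem[Don89]{Don89} R.A.~Doney. On the asymptotic behaviour of first passage times for transient random walk. \emph{Probab. Theory Related Fields}, 81, 1989.
\bibitem[Doo57]{Doo57} J.L.~Doob. Conditional Brownian motion and the boundary limits of harmonic functions. \emph{Bull. Soc. Math. France}, 85, 1957.
\bibitem[DS13]{DS13} D.~Denisov and V.~Shneer. Asymptotics for the first passage times of Lévy processes and random walks. \emph{J. Appl. Probab.}, 50, 2013. arXiv:0712.0728.
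\bibitem[GS94]{GS94} R.K.~Getoor and M.J.~Sharpe. On the arc-sine laws for Lévy processes. \emph{J. Appl. Probab.}, 31, 1994.
\bibitem[Hir01]{Hir01} K.~Hirano. Lévy processes with negative drift conditioned to stay positive. \emph{Tokyo J. Math.}, 24, 2001.
\bibitem[Iba26]{Iba26} K.~Iba. Fredholm and Sturm--Liouville type characterizations of the limit measure for the Kac killing penalization for Lévy processes. arXiv:2608.26642, 2026.
\bibitem[NRY09]{NRY09} J.~Najnudel, B.~Roynette and M.~Yor. \emph{A Global View of Brownian Penalisations}. MSJ Memoirs, 2009. arXiv:0905.2220.
\bibitem[Sat99]{Sat99} K.~Sato. \emph{Lévy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem[Sch26]{Sch26} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744, 2026.
\bibitem[Sto67]{Sto67} C.~Stone. On local and ratio limit theorems. In \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II, Part~2, 1967.
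\end{thebibliography}

\end{document}
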